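# Galois groups of random integer matrices by a second moment

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $n\ge2$ and let $T\ge2$. For an integer $n\times n$ matrix $A$, let $\|A\|=\max|a_{ij}|$, let $\chi_A$ be its characteristic polynomial, and let $G_A$ be the Galois group of $\chi_A$. Let $M_n(T)$ count the $A$ with $\|A\|\le T$ for which $G_A$ is not $S_n$, including those with a repeated eigenvalue. Implied constants depend only on $n$, and on $\varepsilon$ where it appears. We may always assume that $T$ is large. Write $e(x)=e^{2\pi ix}$.

The main theorem of Anderson and O'Dorney [AO, Theorem 1.3], stated in their abstract, is the following.

**Theorem 1.** $M_n(T)\ll T^{n^2-1/2}\log T$.

### Previous work

This is the best upper bound for $M_n(T)$ that I know in the literature, although I could not search for later work. The lower bound $T^{n^2-n+1}\log T$ follows from Katznelson [K], as Rivin observed, and is conjectured in [AO] to be sharp.

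The proof in [AO] quotes the Cohen–Serre quantitative Hilbert irreducibility theorem [S1, §13]. That theorem rests on the multidimensional large sieve and on Lang–Weil estimates for covers of varieties over finite fields. The most direct alternative I know is Gallagher's argument [G]. It still needs the multidimensional large sieve, together with a count of matrices over $\mathbb F_p$ such as the Reiner–Gerstenhaber formula.

### What is new

**Section 2 is a complete one-page proof of Theorem 1.** It uses no sieve inequality, no algebraic geometry and no form of Hilbert's irreducibility theorem. We choose a random matrix whose reductions modulo the primes up to $\sqrt T$ are *exactly* pairwise independent, and apply Chebyshev's inequality. There are no remainder terms to estimate.

The same proof can also exploit conjugation invariance. Half a page more (Section 3) gives a power improvement for every $n\ge 2$.

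**Theorem 2.** $M_n(T)\ll T^{n^2-1+1/(n+1)}\log T$.

The other three results of [AO] concern special classes of matrices. Section 4 gives short proofs of these too, in the following forms.

**Theorem 3.** Among the integer matrices with $\|A\|\le T$:

* **(a)** $O(T^{n^2-1+\varepsilon})$ have reducible $\chi_A$.
* **(b)** $O(T^{n^2-n+1}\log T)$ preserve a lattice $\Lambda\subset\mathbb Z^n$ of rank $k$, with $0<k<n$, such that $\Lambda^\perp$ is generated by vectors of length at most $T$.
* **(c)** $O(T^{n^2-1+\varepsilon})$ have $G_A\ne S_n$ and have $\chi_A$ defining a primitive number field $K_A$ with $|\operatorname{disc}K_A|\ge T^2$.

Part (a) improves the bound $T^{n^2-(n-k)/(n+k-1)}$ of [AO, Theorem 1.4] for every factor degree $k$, as does Theorem 2. (For small $k$, stronger bounds of Katznelson and of Ostafe–Shparlinski are quoted in [AO].) Part (b) is [AO, Theorem 1.5] without its irreducibility hypothesis. Part (c) is [AO, Theorem 1.6], where the condition $G_A\ne S_n$ is implicit.

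**Credit.** Detecting $S_n$ by reduction modulo primes goes back to Dedekind and van der Waerden. Sieving by a second moment is Turán's idea, developed by Liu and Murty. The weight below is Fejér's kernel, familiar from proofs of the large sieve. Section 3 has the shape of Heath-Brown's square sieve, with symmetry replacing character sum estimates.

## 2. Proof of Theorem 1

Let $\lambda$ be a partition of $n$. A monic polynomial over $\mathbb F_p$ has *type $\lambda$* if it is a product of distinct irreducibles whose degrees are the parts of $\lambda$. A matrix has type $\lambda$ if its characteristic polynomial does. We use three textbook facts.

* **Dedekind.** If a monic $f\in\mathbb Z[x]$ has type $\lambda$ modulo some prime, then $f$ is separable and its Galois group contains a permutation of cycle type $\lambda$.
* **Gauss.** For fixed $d$, the number of monic irreducibles of degree $d$ over $\mathbb F_p$ is asymptotic to $p^d/d$ as $p\to\infty$.
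* **Chebyshev.** For $z\ge2$ there are $\gg z/\log z$ primes in $(z/2,z]$.

**Step 1. For large $p$, a proportion $\gg1$ of the matrices over $\mathbb F_p$ have type $\lambda$.**

By Gauss's count, $\gg p^n$ polynomials have type $\lambda$. Let $C$ be the companion matrix of one of them. Since $e_1,Ce_1,\dots,C^{n-1}e_1$ is a basis, a matrix commuting with $C$ is determined by its value on $e_1$. So $C$ has at least $|\mathrm{GL}_n(\mathbb F_p)|/p^n\gg p^{n^2-n}$ conjugates. Summing over the polynomials gives $\gg p^{n^2}$ matrices.

**Step 2. A random matrix that is exactly uniform modulo every $m\le 2T$.**

Let $\phi$ be the $1$-periodic function with $\phi(\theta)=\max(0,1-2T|\theta|)$ for $|\theta|\le\frac12$. Its Fourier series converges absolutely and is

$$
\phi(\theta)=\sum_{a\in\mathbb Z}w(a)e(a\theta),\qquad 
w(a)=\frac1{2T}\left(\frac{\sin(\pi a/2T)}{\pi a/2T}\right)^2,\quad w(0)=\frac1{2T}. \tag{1}
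$$

Since $\phi(0)=1$, the weights $w(a)$ form a probability distribution on $\mathbb Z$. For $0<j<m\le2T$ we have $\phi(j/m)=0$. Thus every nontrivial character of $\mathbb Z/m\mathbb Z$ has mean zero, so the distribution is uniform modulo $m$.

Let $A$ have independent entries with distribution $w$. Then $A$ is uniform modulo every $m\le2T$. Also $w(a)\ge1/(5T)$ for $|a|\le T$, because $(\sin x)/x\ge2/\pi$ for $|x|\le\pi/2$. So each matrix of norm at most $T$ has probability at least $(5T)^{-n^2}$.

**Step 3. The second moment.**

Let $z\le T$ be large, and let $P\gg z/\log z$ be the number of primes in $(z/2,z]$. Let $X_\lambda$ be the number of these primes modulo which $A$ has type $\lambda$. Steps 1 and 2 give $\mathbb EX_\lambda\gg P$.

Suppose $X_\lambda>0$ for all $\lambda$. By Dedekind's theorem, $\chi_A$ is separable and the conjugates of $G_A$ cover $S_n$. A subgroup of index $r$ has at most $r$ conjugates, all containing the identity, so they cover at most $n!-r+1$ elements. Hence $G_A=S_n$.

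Every matrix counted by $M_n(T)$ therefore has some $X_\lambda=0$. By Chebyshev's inequality,

$$
\frac{M_n(T)}{(5T)^{n^2}}\le\sum_\lambda\Pr(X_\lambda=0)\ll\sum_\lambda\frac{\operatorname{Var}X_\lambda}{P^2}. \tag{2}
$$

Take $z=\sqrt T$. For distinct primes $p,q\le z$, the matrix $A$ is uniform modulo $pq$, so its reductions modulo $p$ and $q$ are independent. Thus $X_\lambda$ is a sum of $P$ pairwise independent indicators, and $\operatorname{Var}X_\lambda\le P$. Now (2) gives

$$M_n(T)\ll T^{n^2}/P\ll T^{n^2-1/2}\log T.\qquad\blacksquare$$

## 3. Proof of Theorem 2

Take $z=T^{n/(n+1)}$ in (2), and fix $\lambda$. Let $F_p$ be the indicator of type $\lambda$ on $\mathrm{Mat}_n(\mathbb F_p)$, minus its mean. It suffices to prove

$$\mathbb E\,F_p(A)F_q(A)\ll1/z \tag{3}$$

for distinct primes $p,q\in(z/2,z]$. Indeed, then $\operatorname{Var}X_\lambda\ll P+P^2/z\ll P$, and (2) gives $M_n(T)\ll T^{n^2}z^{-1}\log z$.

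Expand $F_p(A)=\sum_\xi c_p(\xi)e(\operatorname{tr}(\xi A)/p)$, with $\xi\in\mathrm{Mat}_n(\mathbb F_p)$. The coefficients have three properties.

* By Parseval's identity, $\sum|c_p(\xi)|^2\le1$.
* Like $F_p$, the function $c_p$ is invariant under conjugation and under multiplication by nonzero scalars.
* The function $c_p$ vanishes on scalar matrices. Indeed $c_p(0)=0$, the identity $F_p(A+I)=F_p(A)$ forces $c_p(\xi)=0$ when $\operatorname{tr}\xi\neq0$, and $p>n$.

The Chinese remainder theorem and scaling invariance give

$$F_p(A)F_q(A)=\sum_{\xi\bmod pq}c_p(\xi)c_q(\xi)\,e(\operatorname{tr}(\xi A)/pq).$$

Choose representatives with $\|\xi\|\le pq/2$. By (1), the exponential has mean $\prod_{i,j}\phi(\xi_{ij}/pq)\in[0,1]$. This vanishes outside the box $\mathcal B=\{\|\xi\|<K\}$, where $K=pq/(2T)$. Hence

$$|\mathbb E\,F_p(A)F_q(A)|\le\sum_{\xi\in\mathcal B}|c_p(\xi)|^2+\sum_{\xi\in\mathcal B}|c_q(\xi)|^2 .$$

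By symmetry we need only bound the first sum. Since $K\le p/2$, the box $\mathcal B$ embeds in $\mathrm{Mat}_n(\mathbb F_p)$. Averaging over a uniform $g\in\mathrm{GL}_n(\mathbb F_p)$ gives

$$\sum_{\xi\in\mathcal B}|c_p(\xi)|^2=\sum_{\xi\bmod p}|c_p(\xi)|^2\Pr_g(g^{-1}\xi g\in\mathcal B)\le\max_{\xi\text{ nonscalar}}\Pr_g(g^{-1}\xi g\in\mathcal B).$$

Fix a nonscalar $\xi$, and let $v$ be the first column of $g^{-1}\xi g$. Then $v\in\mathbb F_pe_1$ exactly when $ge_1$ is an eigenvector of $\xi$. The eigenvectors lie in at most $n$ proper subspaces, so this has probability at most $n/p$.

The other $p^n-p$ values of $v$ are equally likely. To see this, replace $g$ by $gh$ with $he_1=e_1$. This replaces $v$ by $h^{-1}v$, and such $h$ act transitively on those values. At most $(3K)^n$ of them are columns of matrices in $\mathcal B$ (none if $K\le1$). Therefore

$$\Pr_g(g^{-1}\xi g\in\mathcal B)\le\frac np+\frac{(3K)^n}{p^n-p}\ll\frac1z+\Big(\frac zT\Big)^n=\frac2z .$$

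This proves (3). $\blacksquare$

## 4. Proof of Theorem 3

This section is independent of Sections 2 and 3. We use the divisor bounds $\tau(m)\ll m^\varepsilon$ and $O(1)^{\omega(m)}\ll m^\varepsilon$. We also use that a fixed nonzero polynomial in $s$ variables has $O(T^{s-1})$ integer zeros of size $O(T)$.

### (a) Reducible characteristic polynomials

Fix all entries except $t=a_{nn}$. Then $\chi_A=f-tg$, where $f$ and $g$ are monic of degrees $n$ and $n-1$ and do not depend on $t$. Let $\alpha_1,\dots,\alpha_n$ be the roots of $f-tg$. The resultant

$$R=\prod_i g(\alpha_i)=\prod_{g(\beta)=0}f(\beta)$$

does not depend on $t$, and is an integer polynomial in the other entries. It is not the zero polynomial, since the cyclic shift matrix has $f=x^n-1$ and $g=x^{n-1}$. So only $O(T^{n^2-1})$ matrices have $R=0$. Assume $R\ne0$.

For a nonempty proper subset $J\subset\{1,\dots,n\}$, put $y_J=\prod_{i\in J}g(\alpha_i)$, so that $y_Jy_{J^c}=R$. If $\chi_A$ is reducible, then $y_J$ and $y_{J^c}$ are integers for some $J$. So for some divisor $r$ of $R$, the integer $t$ is a zero of

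$$\Phi_r(t)=\prod_J(y_J-r).$$

This product is symmetric in the $\alpha_i$, so it is a polynomial in $t$ of degree $O(1)$.

We check that $\Phi_r\neq0$. As $t\to\infty$ we have $g-f/t\to g$, so $n-1$ of the roots, say $\alpha_1,\dots,\alpha_{n-1}$, tend to the roots of $g$. If $n\notin J$, then $y_J\to0$. If $n\in J$, then $y_J=R/y_{J^c}\to\infty$. As $r\neq0$, we get $\Phi_r(t)\ne0$ for large $t$.

Each of the $O(T^{n^2-1})$ choices of the other entries with $R\neq0$ thus allows $O(\tau(|R|))\ll T^\varepsilon$ values of $t$. $\blacksquare$

### (b) Invariant lattices

As in [AO], we count the restrictions $A|_\Lambda$ and then their extensions. One product estimate replaces the analysis of "pinch points" there.

Replacing $\Lambda$ by $\mathbb Q\Lambda\cap\mathbb Z^n$, we may assume it is primitive. We use the same standard facts as [AO]:

* $\Lambda$ and $\Lambda^\perp$ have the same covolume $d$. In our case this gives $d\ll T^{n-k}$.
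* $\Lambda$ has a reduced basis $v_1,\dots,v_k$, with lengths $1\le\ell_1\le\dots\le\ell_k$, such that $\prod\ell_i\ll d$ and $|c_i|\ell_i\ll|\sum_j c_jv_j|$ for all real $c_j$.
* There are $O(X^n)$ primitive lattices of rank $k$ with $d\le X$ (Schmidt [Sch]).

Write $Av_j=\sum_i g_{ij}v_i$, so that $g_{ij}\ll T\ell_j/\ell_i$. Each $g_{ii}$ has $O(T)$ possible values. For $i<j$, the number of possible pairs $(g_{ij},g_{ji})$ is

$$\ll(1+T\ell_j/\ell_i)(1+T\ell_i/\ell_j)\ll T^2(1+\ell_j/T).$$

Expanding the product and using $\ell_j\ge1$ gives $\prod_j(1+\ell_j/T)\ll1+d/T\ll T^{n-k-1}$. So the number of restrictions $A|_\Lambda$ is

$$\ll T^{k^2}\prod_j(1+\ell_j/T)^{k-1}\ll T^{k^2+(k-1)(n-k-1)}=T^{kn-n+1}.$$

Given $A|_\Lambda$, each row of $A$ lies in a fixed coset of $\Lambda^\perp$. The Voronoi cell of $\Lambda^\perp$ has volume $d$ and diameter $O(T)$, so each row has $O(T^{n-k}/d)$ possible values. Thus $\Lambda$ contributes $O(T^{n^2-n+1}d^{-n})$ matrices. By Schmidt's bound, each of the $O(\log T)$ dyadic ranges of $d$ contributes $O(T^{n^2-n+1})$. $\blacksquare$

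### (c) Primitive fields of large discriminant

We keep the two cases of Bhargava's method [B], as used in [AO]. The following lemma replaces both the Reiner–Gerstenhaber formula and the double discriminant. Over $\mathbb C$ it is a weak form of a theorem of Friedland [F].

**Lemma.** Over any field, at most $n^n$ matrices have prescribed off-diagonal entries and a prescribed characteristic polynomial $f$.

*Proof.* Let $d_1,\dots,d_n$ be the diagonal entries. Then $\chi_A(x)-\prod_j(x-d_j)$ has total degree less than $n$ in $x,d_1,\dots,d_n$. So the equation $f(d_i)=\chi_A(d_i)$ expresses $d_i^n$ as a polynomial of total degree less than $n$. Hence the $n^n$ monomials with all exponents below $n$ span the polynomial functions on the solution set. Polynomials interpolate any function on a finite set, so there are at most $n^n$ solutions. $\square$

Let $A$ be counted in (c), so that $n\ge3$. By Jordan's theorem, the primitive group $G_A\neq S_n$ contains no transposition.

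We recall standard ramification theory [S2, Chapters III–IV]. A prime $p\le n$ divides $\operatorname{disc}K_A$ to a power $O(1)$. For $p>n$, inertia is tame and is generated by a permutation $\sigma\in G_A$ with $n-k_p$ cycles, where $k_p=v_p(\operatorname{disc}K_A)$. In particular $k_p\ne1$. Roots in one cycle of $\sigma$ have the same reduction, so $\chi_A\bmod p$ has at most $n-k_p$ distinct roots in $\overline{\mathbb F}_p$.

Thus $D=\prod_{p>n}p^{k_p}$ is squarefull and $D\gg T^2$. Put $C=\prod_{p\mid D}p$.

**Case $C\le T$.** There are $O(p^{n-k})$ monic polynomials of degree $n$ over $\mathbb F_p$ with at most $n-k$ distinct roots: choose the radical, then the multiplicities. By the Lemma, the corresponding matrices have density $O(p^{-k})$.

For given $D$, the matrix $A$ therefore lies in a set of classes modulo $C$ of density $\ll T^\varepsilon/D$. Since $C\le T$, this allows $O(T^{n^2+\varepsilon}/D)$ matrices. There are $O(\sqrt X)$ squarefull numbers up to $X$, so summing over $D\gg T^2$ gives $O(T^{n^2-1+\varepsilon})$.

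**Case $C>T$.** Following [AO], write $A=A_0+tS$, where $S=\operatorname{diag}(1,\dots,n)$ and $t=a_{11}$. Use $t$ and the $n^2-1$ free entries of $A_0$ as coordinates.

Consider the Hankel matrix $H=(\operatorname{tr}A^{i+j})_{0\le i,j<n}$. Over any field, if $A$ has $s$ distinct eigenvalues, then $H=V^\top EV$, where $V$ is their $s\times n$ Vandermonde matrix and $E$ is the diagonal matrix of multiplicities. So $\operatorname{rank}H\le s$, with equality in characteristic zero. In particular, for the matrices we are counting, $C$ divides every minor of $H$ of size $n-1$.

Over $\mathbb C$, these minors cut out the set $Y$ of matrices with at most $n-2$ distinct eigenvalues. By the Lemma,
$$\dim Y\le(n^2-n)+(n-2)=n^2-2.$$
Hence some nonzero polynomial in the $n^2-1$ entries of $A_0$ vanishes on $Y$. By the Nullstellensatz, a power of it is a polynomial combination of the minors. Apply a suitable $\mathbb Q$-linear map $\mathbb C\to\mathbb Q$ to the coefficients and clear denominators. This gives a fixed nonzero $Q\in\mathbb Z[A_0]$ in the ideal of $\mathbb Z[A_0,t]$ generated by the minors. Therefore $C\mid Q(A_0)$.

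Only $O(T^{n^2-1})$ matrices have $Q(A_0)=0$. Each of the $O(T^{n^2-1})$ other choices of $A_0$ allows $O(T^\varepsilon)$ values of $C$, all of size $T^{O(1)}$.

Finally, $C$ divides $\operatorname{disc}\chi_{A_0+tS}$. This is a polynomial in $t$ of degree $n(n-1)$ whose leading coefficient $\prod_{i<j}(i-j)^2$ is prime to $C$. So $t$ lies in at most $n^{2\omega(C)}\ll T^\varepsilon$ classes modulo $C$, each containing at most two integers of $[-T,T]$. The total is $O(T^{n^2-1+2\varepsilon})$, and $\varepsilon$ is arbitrary. $\blacksquare$
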